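\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Hd}{H_{\text{dim}}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The Possible Dimensions of Ergodic Measures]{The Possible Hausdorff Dimensions of Ergodic Measures of Interval Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each invariant measure of a minimal interval exchange transformation defines a metric on the interval. An ergodic measure therefore has one Hausdorff dimension for every set of the other ergodic measures. We show that, for every irreducible permutation and every possible number of ergodic measures, all of these dimensions can be prescribed at once, subject only to being monotone in the set. We also show that every residual subset of the interval carries an ergodic measure of a minimal interval exchange transformation, which answers a question of Cornfeld.
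\end{abstract}
\maketitle

\section{Introduction}

An interval exchange transformation (IET) can be minimal and still have several ergodic measures, and we ask which Hausdorff dimensions these measures can have. Such IETs are exceptional, by the theorem of Masur [M] and Veech [V2] that almost every IET with irreducible permutation is uniquely ergodic. When the permutation has genus $g$, a minimal IET has at most $g$ ergodic probability measures [Ka], [V1]. Keynes and Newton [KN] and Keane [K2] gave examples with two. The bound is attained in every genus [S], and in fact in every Rauzy class [F1].

An invariant measure $\nu$ of a minimal IET gives a metric $d_\nu(x,y)=\nu([x,y])$. In this metric the map is again an IET, and $\nu$ is its Lebesgue measure. Up to bi-Lipschitz equivalence, $d_\nu$ depends only on which ergodic measures occur in $\nu$. So a minimal IET comes with a finite list of dimensions, one for each ergodic measure and each nonempty set of the others. A larger set gives a larger metric, and hence a dimension at least as large.

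We prove the following.

\vspace{2mm}

1) This monotonicity is the only restriction. For every irreducible permutation of genus $g$ and every $2\le k\le g$, each monotone list is realized by a dense set of IETs with exactly $k$ ergodic measures (Theorem \ref{main}).

\vspace{1mm}

2) In particular, the $k(k-1)$ dimensions of the ergodic measures with respect to one another can be any point of $[0,1]^{k(k-1)}$ (Corollary \ref{matrix}).

\vspace{1mm}

3) Every residual set carries an ergodic measure of some minimal IET (Theorem \ref{residual}). This answers a question of Cornfeld recorded in [C2].

\vspace{2mm}

The closest earlier work is by Chaika and concerns Keane's examples on four intervals. In [C1] he showed that the singular ergodic measure can have arbitrarily small dimension, including dimension $0$. In [C2] he showed that each of the two dimensions separately takes every value in $[0,1]$, and that the pair takes the four corners of the unit square. Theorem \ref{main} fills in the square and treats all permutations and any number of measures.

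We do not use Keane's matrices. Instead we approximate by periodic IETs, in the manner of Katok and Stepin [KS]. Periodic examples with $g$ independent cylinders appear in [Fo] and [F1]. Replacing disjoint closed curves by heavily twisted ones is a familiar source of nonunique ergodicity (see [BLMR]), and our upper bound on dimension is the covering argument of [C1]. What we add is a way to pass a chosen amount of mass from any one cylinder to any other without disturbing the rest. It comes from a move on periodic IETs whose third power exchanges the roles of two cylinders.

Section 2 recalls the results we use, Section 3 fixes notation and Section 4 states the theorems. Section 5 develops the move and its consequences, and Section 6 proves the theorems.

\section{Review of IETs and Earlier Results}

\begin{defn}
Let $\pi$ be an irreducible permutation of $\{1,\dots,d\}$, and let $\Delta$ be the open simplex of positive probability vectors in $\mathbb R^d$. For $\lambda\in\Delta$, cut $[0,1)$ into consecutive half-open intervals $I_1,\dots,I_d$ of lengths $\lambda_1,\dots,\lambda_d$. The IET $T_\lambda=T_{\pi,\lambda}$ translates $I_a$ so that it becomes the $\pi(a)$-th interval from the left.

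The \emph{genus} $g$ of $\pi$ is half the rank of the antisymmetric matrix $\Omega$ whose entry $\Omega_{ab}$, for $a<b$, is $1$ if $\pi(a)>\pi(b)$ and $0$ otherwise.
\end{defn}

\begin{defn}
Let $\Sigma$ be the set of left endpoints of the $I_a$. A \emph{connection} of length $m\ge1$ is an orbit segment $z,Tz,\dots,T^{m-1}z$ that starts in $T\Sigma$ and meets $\Sigma$ at its last point and not before. The single point $0$ is always a connection, denoted $o$. We say that $T$ satisfies \emph{Keane's condition} if there is no other.
\end{defn}

For each $L$, the set of $\lambda$ for which $T_\lambda$ has no connection of length at most $L$ other than $o$ is open.

We need a few standard facts on Rauzy induction [R], [V2], [Y]. It replaces an IET by its first return map to a shorter interval, and it can be iterated forever exactly when Keane's condition holds. The permutations reachable from $\pi$ form its \emph{Rauzy class}. They have the same genus, and each can be reached from each other one. A path of $n$ steps from $\pi$ to $\pi'$ has a nonnegative matrix $\Theta_n$, which counts the visits to $I_1,\dots,I_d$ of the Rokhlin towers over the induced intervals. For every positive vector $\lambda'$, the IET with lengths $\Theta_n\lambda'$ follows this path and induces $T_{\pi',\lambda'}$. The set of IETs that follow a given finite path is open.

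\begin{thm}[Keane {[K1]}, Katok {[Ka]}, Veech {[V1], [V2]}]\label{classical}
An IET satisfying Keane's condition is minimal and has at most $g$ ergodic probability measures. The map sending $\nu$ to its \emph{length vector} $(\nu(I_1),\dots,\nu(I_d))$ is a bijection from the finite invariant measures onto the intersection of the decreasing cones $\Theta_n\mathbb R^d_{\ge0}$.
\end{thm}

Call $\pi$ \emph{piecewise order reversing} if $\pi(1)=d$, $\pi(d)=1$, and $\{2,\dots,d-1\}$ splits into blocks of consecutive integers, each of which $\pi$ maps to itself in reverse order. The next result is Theorem 3.1 of [F2].

\begin{thm}[Fickenscher]\label{fick}
Every Rauzy class contains a piecewise order reversing permutation.
\end{thm}

\section{Definitions and Notation}

We write $|Y|$ for the Lebesgue measure of a set $Y$.

\begin{defn}
Let $\mu$ and $\nu$ be finite invariant measures of a minimal IET. Then $\Hd(\mu,d_\nu)$ is the infimum of the Hausdorff dimensions, in the metric $d_\nu$, of the Borel sets of full $\mu$ measure. If $\mu_1,\dots,\mu_k$ are the ergodic measures and $S\subset\{1,\dots,k\}\setminus\{i\}$ is nonempty, put
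\[
D_T(i,S)=\Hd(\mu_i,d_{\nu}),\qquad \nu=\sum_{j\in S}\mu_j .
\]
\end{defn}

Any other positive combination of the $\mu_j$, $j\in S$, gives the same value, and a combination that includes $\mu_i$ gives $1$. Invariant measures of a minimal IET have no atoms and have full support. So if $\nu$ is a probability measure, $x\mapsto\nu([0,x))$ conjugates $T$ to an IET with the same permutation. It takes $\nu$ to Lebesgue measure and $d_\nu$ to the Euclidean metric.

\begin{defn}
Suppose that every orbit of $T$ is periodic. The orbits of $\Sigma$ cut $[0,1)$ into finitely many half-open intervals, called \emph{floors}, which $T$ permutes. The union of a cycle of floors is a \emph{cylinder}, and the common length of its floors is its \emph{width}.
\end{defn}

When speaking of the two sides of a point we identify $1$ with $0$. Every endpoint of a floor lies on exactly one connection. Each connection has one cylinder on its left and one on its right, and we call it a \emph{loop} if these are the same.

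\begin{defn}
The right endpoints of the floors of a cylinder $C$, taken in orbit order, run through a cyclic word $\partial_rC$ in the connections. The left endpoints give a cyclic word $\partial_lC$. The \emph{diagram} of a periodic IET with numbered cylinders is the list of these words, up to renaming the connections other than $o$.
\end{defn}

We will describe a periodic IET by a finite row of cells and a permutation of them that moves $d$ consecutive groups according to $\pi$. Any positive widths may then be given to the cycles, and the result is rescaled to length $1$.

\begin{defn}
For a bounded function $\varphi$ on $[0,1)$ let $\|\varphi\|=\sup_J|\int_J\varphi|$, where $J$ ranges over intervals. For a row vector of functions $f=(f_a)$ let $\|f\|=\sum_a\|f_a\|$. The distance between pairs $(\lambda,f)$ and $(\lambda',f')$ is $|\lambda-\lambda'|_1+\|f-f'\|$.
\end{defn}

On functions with values in $[0,1]$ this norm gives the weak topology of $L^2$, in which they form a compact set. Multiplying on the right by a stochastic matrix does not increase $\|f\|$.

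\begin{defn}
For $i\ne j$ and $0\le\epsilon\le1$, let $E_{ij}(\epsilon)$ be the stochastic matrix such that $f\mapsto fE_{ij}(\epsilon)$ replaces $f_i$ by $(1-\epsilon)f_i$ and $f_j$ by $f_j+\epsilon f_i$, and fixes the other coordinates.
\end{defn}

\section{New Results}

\begin{thm}\label{main}
Let $\pi$ be an irreducible permutation of genus $g$, and let $2\le k\le g$. For $1\le i\le k$ and nonempty $S\subset\{1,\dots,k\}\setminus\{i\}$, let numbers $D(i,S)\in[0,1]$ be given with
\[
D(i,S)\le D(i,S')\quad\text{whenever } S\subset S'.
\]
Then for a dense set of $\lambda\in\Delta$ the IET $T=T_{\pi,\lambda}$ satisfies Keane's condition and has exactly $k$ ergodic probability measures, which can be numbered so that $D_T=D$.
\end{thm}

Every IET satisfying Keane's condition has $k\le g$ and a monotone $D_T$ with values in $[0,1]$. So none of the hypotheses on $k$ and $D$ can be relaxed. Taking $D(i,S)=\max_{j\in S}\alpha_{ij}$ gives:

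\begin{cor}\label{matrix}
Let $\pi$ and $k$ be as above, and let $\alpha_{ij}\in[0,1]$ be arbitrary for $i\ne j$. There is a minimal IET with permutation $\pi$ and exactly $k$ ergodic probability measures such that $\Hd(\mu_i,d_{\mu_j})=\alpha_{ij}$ for all $i\neq j$.
\end{cor}

After conjugating so that $\mu_1$ is Lebesgue measure, the other $k-1$ ergodic measures have any prescribed Hausdorff dimensions in the ordinary sense.

Cornfeld asked whether any residual set can carry an ergodic measure of a minimal IET [C2, Question 1]. Every residual set does.

\begin{thm}\label{residual}
Let $R\subset[0,1)$ be residual and let $g\ge3$. There is a minimal IET on $2g$ intervals with exactly $g$ ergodic probability measures, such that one of them is Lebesgue measure and each of the others gives $R$ measure $1$.
\end{thm}

\section{Preliminary Lemmas}

In this section $\pi$ is piecewise order reversing, of genus $g\ge2$.

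\begin{lem}\label{start}
There is a periodic IET with permutation $\pi$ and exactly $g$ cylinders, and a tree with these cylinders as vertices, with the following properties. Each edge $\{A,B\}$ of the tree corresponds to two connections, one with $A$ on the left and $B$ on the right, and one the other way round. All the remaining connections are loops, and at least one of them is not $o$.
\end{lem}

\begin{proof}
Take lengths proportional to $(1,\dots,1,2)$. The floors are $d+1$ equal cells, which we number from the left. The IET sends $1\mapsto d+1$, $d\mapsto1$ and $d+1\mapsto2$. On a block $\{b,\dots,b+n-1\}$ it sends $b+t\mapsto b+n-t$. Thus the cells $1$, $d$, $d+1$ and the first cells of all the blocks form one cylinder $H_0$. Each block gives $\lfloor n/2\rfloor$ further cylinders $H_t=\{b+t,b+n-t\}$, $1\le t\le n/2$.

The point between cells $d$ and $d+1$ maps to the point between cells $1$ and $2$, and these two points form a loop of $H_0$. Every other endpoint is a connection of length one, and $o$ is a loop. The cells $b,\dots,b+n$ lie in $H_0,H_1,\dots,H_1,H_0$. So they give two connections between each $H_{t-1}$ and $H_t$, one in each direction, and one loop in the middle if $n$ is odd. This defines the tree.

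It remains to count. Let $v_1,\dots,v_d$ be the standard basis. The form $\Omega$ is nondegenerate on the span of $v_1$ and $v_d$. The vectors $v_a-v_1-v_d$, $1<a<d$, are orthogonal to this plane and have the same mutual pairings as the $v_a$. On them $\Omega$ is block diagonal, and a block of size $n$ has rank $2\lfloor n/2\rfloor$. Hence $g=1+\sum\lfloor n/2\rfloor$, which is the number of cylinders.
\end{proof}

We now define the move. Suppose that a periodic IET $T$ has cylinders $A\ne B$ and connections $u,s,s'$ other than $o$ such that
\begin{equation}\label{before}
\begin{aligned}
\partial_rA&=uX_1sX_2, &\qquad \partial_rB&=s'X_3,\\
\partial_lA&=uY_1s'Y_2, & \partial_lB&=sY_3,
\end{aligned}
\end{equation}
where the words $X_t,Y_t$ may be empty. This says only that $u$ is a loop of $A$ and that $s,s'$ join $A$ and $B$ in the two directions. Fix an integer $p\ge1$.

List the floors of $B$ in orbit order as $G_1,\dots,G_h$, where the right endpoint of $G_1$ is the first point of $s'$. Let $G_m$ be the floor whose left endpoint is the last point of $s$. Form a row of cells as follows.
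\begin{itemize}
\item Cut $G_t$ into $p+1$ cells if $t\le m$, and into $p$ cells if $t>m$.
\item Keep each floor outside $B$ as one cell.
\item Insert a new cell at each point of $X_2$, then of $u$, then of $Y_1$, and call these $e_1,\dots,e_N$ in that order. Place those for $X_2$ against the floor on their left, and those for $Y_1$ against the floor on their right. (This matters only at $o$ and at connections occurring in both words.)
\end{itemize}
Let $e_0$ be the leftmost cell of $G_m$ and $e_{N+1}$ the rightmost cell of $G_1$. Define a permutation $\hat T$ of the cells. It agrees with $T$ on the floors outside $B$. It sends $e_t$ to $e_{t+1}$ for $0\le t\le N$. It sends the cells of $G_t$ other than $e_0$, in order, onto the cells of $G_{t+1}$ other than $e_{N+1}$, with $G_{h+1}=G_1$.

\begin{lem}\label{move}
The map $\hat T$ is a periodic IET with permutation $\pi$ whose floors are the cells. The cells $e_t$ and the cells cut from $B$ form one cylinder, which we again call $B$. The connections $u,s,s'$ are replaced by $\hat u,\hat s,\hat s'$, and
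\begin{equation}\label{after}
\begin{aligned}
\partial_rB&=\hat uX_2\hat sX_3, &\qquad \partial_rA&=\hat s'X_1,\\
\partial_lB&=\hat uY_3\hat s'Y_1, & \partial_lA&=\hat sY_2 .
\end{aligned}
\end{equation}
The other words, and the lengths of the other connections, do not change. The connection $\hat u$ consists of all the cuts made in $G_1,\dots,G_h$, so it has length at least $p$. Both $\hat s$ and $\hat s'$ are longer than $u$.
\end{lem}

\begin{proof}
For each $0\le t\le N$ there is a floor $F$ of $A$ such that $e_t$ touches $F$ and $e_{t+1}$ touches $TF$ on the same side. By \eqref{before}, we can use the right side until $e_t$ is the cell at the last point of $u$, and the left side from that cell on. Attach $e_t$ to $F$ in the domain, and attach $e_{t+1}$ to $TF$ in the range. In both domain and range the cells are now grouped into consecutive packets, one for each old floor and in the old order. The map $\hat T$ sends the packet of each floor onto the packet of its image, preserving order. So $\hat T$ is an exchange with permutation $\pi$. The points of $\Sigma$ and of $T\Sigma$ become the corresponding boundaries between packets, in the domain and the range respectively.

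Number the cells in each $G_t$ from the left. The orbit of $e_{N+1}$ starts in position $p+1$, and its position drops by one each time it leaves $G_m$. It therefore visits every cell cut from $B$, ending at $e_0$, and then returns through $e_1,\dots,e_N$. So these cells form one cycle.

At a point of a connection other than $u,s,s'$, the boundary between packets is the same in the domain and the range. Such connections therefore survive. The remaining endpoints of cells form three connections:
\begin{itemize}
\item $\hat s'$ follows the right endpoints of the floors of $A$ along $sX_2u$;
\item $\hat s$ follows their left endpoints along $uY_1s'$;
\item $\hat u$ runs through all the cuts, from the left endpoint of $e_{N+1}$ to the right endpoint of $e_0$.
\end{itemize}
Every endpoint thus lies on a connection, so the cells are floors, and the two words of $A$ are as stated.

Starting from $e_{N+1}$, the left endpoints of the new cycle run through $\hat u$, then along $Y_3$, then along $sX_2u$ (which is $\hat s'$), and then along $Y_1$. The right endpoints run along $s'$ and $X_3$, through $\hat u$, along $X_2$, and then along $uY_1$. The last stretch and the first together form $\hat s$. This proves \eqref{after}.
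\end{proof}

Number the cylinders $C_1,\dots,C_g$. The move has \emph{type} $(i,j)$ if $A=C_i$ and $B=C_j$. Its effect on the diagram does not depend on $p$. Since \eqref{after} has the form \eqref{before} with $A$ and $B$ exchanged, we can \emph{repeat} the move, with type $(j,i)$, using $\hat u,\hat s,\hat s'$. Each move changes the words by
\[
(X_1,X_2,X_3)\mapsto(X_2,X_3,X_1),\qquad (Y_1,Y_2,Y_3)\mapsto(Y_3,Y_1,Y_2).
\]
Consequently \emph{three such moves in a row give the original diagram with the numbers $i$ and $j$ exchanged, and six give the original diagram.}

Let $\Gamma_0$ be the diagram from Lemma \ref{start}, with some numbering. Let $\mathcal G$ be the set of diagrams that can be reached from it by moves.

\begin{lem}\label{graph}
\emph{(a)} Any diagram in $\mathcal G$ can be reached from any other.

\emph{(b)} Each connection of $\Gamma_0$ other than $o$ is used, as $u$, $s$ or $s'$, in some sequence of moves starting at $\Gamma_0$.

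\emph{(c)} For all $i\ne j$, some diagram in $\mathcal G$ admits a move of type $(i,j)$.
\end{lem}

\begin{proof}
Five repeats undo a move, which gives (a).

Every loop of $\Gamma_0$ other than $o$ can be used at once, because every vertex of the tree has a neighbor. Now let $H_0,H_1,\dots,H_t$ be a path in the tree starting at $H_0$. Make the move with $A=H_0$ and $B=H_1$. Afterwards $H_1$ has the loop $\hat u$. The two connections between $H_1$ and $H_2$ lie in $X_3$ and $Y_3$, so they still join these cylinders. We can therefore make the move with $A=H_1$ and $B=H_2$, and so on. Hence for every edge of the tree we reach a diagram $\Gamma$ admitting a move that uses the two connections of that edge. This gives (b).

Let $\tau$ exchange the numbers of the two ends of this edge. Three moves lead from $\Gamma$ to $\tau\Gamma$. By (a), applied with the other numbering, further moves lead from $\tau\Gamma$ to $\tau\Gamma_0$. The transpositions along the edges of a tree generate the symmetric group. So $\mathcal G$ contains every renumbering of $\Gamma_0$, and (c) follows.
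\end{proof}

Let $\mathcal P$ be the set of pairs $(\lambda,f)$ such that $T_\lambda$ is periodic with diagram in $\mathcal G$ and $f=(\one_{C_1},\dots,\one_{C_g})$. Let $\mathcal X$ be the closure of $\mathcal P$ among pairs with $\lambda\in\Delta$, $f_a\ge0$ and $\sum f_a=1$. It is locally compact. For $(\lambda,f)\in\mathcal X$ each measure $f_a\,dx$ is $T_\lambda$-invariant. Indeed, if $J$ is a compact interval in the interior of some $I_b$, the identity $\int_Jf_a=\int_{T_\lambda J}f_a$ passes to the limit.

\begin{lem}\label{free}
Any finite sequence of moves from a point of $\mathcal P$ can be carried out, with arbitrarily large parameters, so that the result is arbitrarily close to that point.
\end{lem}

\begin{proof}
It suffices to treat one move. Divide the width of $B$ by $p$ and keep the other widths. Each old floor of $B$ is filled by $p$ cells, and the $m+N$ further cells have total length $O(1/p)$. Let $p\to\infty$.
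\end{proof}

The next lemma transfers mass from one cylinder to another. Call a floor of $C_i$ of length $w$ \emph{good} for $(j,\epsilon)$ if it is immediately followed on the right by an interval of length $\epsilon w$ contained in $C_j$.

\begin{lem}\label{transfer}
Let $(\lambda,f)\in\mathcal X$, $i\ne j$ and $0<\epsilon<1$. Then $(\lambda,fE_{ij}(\epsilon))$ is the limit of a sequence in $\mathcal P$ along which the following tend to $0$:
\begin{itemize}
\item the width $w$ of $C_i$;
\item the total length of the floors of $C_i$ that are not good for $(j,\epsilon)$;
\item the product of $w$ and the number of floors outside $C_i\cup C_j$.
\end{itemize}
In particular $\mathcal X$ is invariant under $E_{ij}(\epsilon)$ for all $0\le\epsilon\le1$.
\end{lem}

\begin{proof}
By Lemmas \ref{graph} and \ref{free}, the points of $\mathcal P$ that admit a move of type $(j,i)$ are dense in $\mathcal X$. So we may assume that $(\lambda,f)$ is one of them. Let $a$ and $b$ be the widths of $C_i$ and $C_j$. Make that move with parameter $p$, and repeat it with parameter $q=\lceil bp/(\epsilon a)\rceil$.

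The first move cuts each floor of $C_i$ into $p$ or $p+1$ cells, and inserts a number of cells independent of $p$. The cuts form the loop $\hat u$. The second move cuts each floor of $C_j$ into $q$ or $q+1$ cells and inserts a cell of $C_j$ at each point of $\hat u$. Its other insertions are along $X_3$ and $Y_3$, so their number is independent of $p$ as well.

Give the new $C_i$ the width $(1-\epsilon)a/p$ and the new $C_j$ the width $\epsilon a/p$. Keep the other widths. Then each old floor is replaced by an interval of the same length up to $O(1/p)$, and the cells outside these intervals have total length $O(1/p)$. In an old floor of $C_i$, cells of $C_i$ and $C_j$ alternate, with lengths in the ratio $(1-\epsilon):\epsilon$. As $p\to\infty$ we therefore converge to $(\lambda,fE_{ij}(\epsilon))$. All but a bounded number of the new floors of $C_i$ are good, and the number of floors outside $C_i\cup C_j$ is unchanged.
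\end{proof}

\begin{lem}\label{generic}
For a residual set of $(\lambda,f)\in\mathcal X$, the IET $T_\lambda$ satisfies Keane's condition, and its ergodic measures are exactly the normalizations of the $g$ nonzero measures $f_a\,dx$.
\end{lem}

\begin{proof}
Fix $L$. We first show that the open condition of having no connection of length at most $L$, other than $o$, is dense. Suppose that a point of $\mathcal P$ has such a connection $x$. By Lemma \ref{graph}(a) and (b), some sequence of moves uses $x$. Follow each move of this sequence by six repeats, which does not change its effect on the diagram, and take all parameters larger than $L$. By Lemma \ref{move}, each group of seven moves replaces three connections by three of length greater than $L$, and keeps the lengths of the others. So the number of short connections drops. By Lemma \ref{free} this can be done with an arbitrarily small change of the point, and density follows.

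The conditions $\int f_a>0$ and $\sum_a\int f_a^2>1-1/L$ hold on $\mathcal P$. They are open, the second because the $L^2$ norm is weakly lower semicontinuous.

At a point satisfying all of these conditions for all $L$, Keane's condition holds and the $f_a$ are the indicator functions of $g$ disjoint sets of positive measure. So we have $g$ mutually singular invariant measures. By Theorem \ref{classical} they are ergodic and there are no other ergodic measures.
\end{proof}

\section{Proofs of the Theorems}

We keep the assumptions of Section 5 and fix $2\le k\le g$. Let $\mathcal X_k$ be the set of $(\lambda,f_1,\dots,f_k)$ that lie in $\mathcal X$ when $g-k$ zero functions are appended. It is closed, and it is invariant under the $E_{ij}(\epsilon)$ with $i,j\le k$. Applying $E_{ak}(1)$ for all $a>k$ to a point of $\mathcal X$ gives a point of $\mathcal X_k$. We call this \emph{merging}.

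The following proposition is the inductive step in the proof of Theorem \ref{main}.

\begin{prop}\label{step}
Let $(\lambda,f)\in\mathcal X_k$ with every $\int f_a>0$. Let $i\ne j$, $0<\delta<1$ and $\kappa>0$. Then there are $(\lambda',f')\in\mathcal X_k$ within $\kappa$ of $(\lambda,fE_{ij}(\delta))$, a number $0<w<\kappa$, and a compact neighborhood $U\subset\Delta$ of $\lambda'$, such that:

\emph{(a)} $f'_a=\one_{C_a}$, where the $C_a$ are finite unions of intervals.

\emph{(b)} Apart from a set of measure at most $\kappa$, the set $C_i$ is a disjoint union of intervals of length $w$, each immediately followed by an interval of length $\delta w$ in $C_j$. We again call these the good floors.

\emph{(c)} If $\lambda''\in U$, then $T_{\lambda''}$ has no connection of length at most $1/\kappa$ other than $o$. Also, the length vector of each of its invariant probability measures is within $\kappa$ of the convex hull of the normalized length vectors of the $T_\lambda$-invariant measures $f_a\,dx$.
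\end{prop}

\begin{proof}
Append zeros to $f$ and apply $E_{ka}(\theta)$ for each $a>k$, with $\theta>0$ small. This gives a nearby point of $\mathcal X$ whose $g$ functions are all positive multiples of functions among $f_1,\dots,f_k$. Choose a point $(\lambda^*,f^*)$ as in Lemma \ref{generic} very close to it. Then every invariant probability measure of $T_{\lambda^*}$ has its length vector within $\kappa/2$ of the convex hull in (c).

By Theorem \ref{classical} there is $n$ such that all probability vectors in the cone $\Theta_n\mathbb R^d_{\ge0}$ of $T_{\lambda^*}$ are within $\kappa$ of that hull. Let $U$ be a compact neighborhood of $\lambda^*$ on which the first $n$ steps of Rauzy induction are constant and no connection of length at most $1/\kappa$ occurs except $o$. For $\lambda''\in U$ the $d$ Rokhlin towers partition $[0,1)$, so the length vector of any invariant measure lies in $\Theta_n\mathbb R^d_{\ge0}$. This gives (c).

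Finally apply Lemma \ref{transfer} to $(\lambda^*,f^*)$ with $\epsilon=\delta$, take a late term of the sequence, and merge. The cylinders $C_{k+1},\dots,C_g$ have arbitrarily small total measure, so (b) holds even when $i=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Steps 1 to 4 we construct one example when $\pi$ is piecewise order reversing. Step 5 deduces the theorem.

\vspace{2mm}
\noindent\emph{Step 1: The construction.} Choose a sequence $(i_n,S_n)$, $n\ge1$, in which every pair $(i,S)$ occurs infinitely often and $i_{n+1}\ne i_n$. Choose $j_n\in S_n$. Let $\gamma_n$ be the point of $[1/n,n]$ closest to $1/D(i_n,S_n)-1$, with $\gamma_n=n$ when $D(i_n,S_n)=0$.

Let $(\lambda^0,f^0)\in\mathcal X_k$ be obtained by merging a point of $\mathcal P$. Let $P_0$ be the identity matrix and let $\delta_1>0$ be small. Given $(\lambda^{n-1},f^{n-1}P_{n-1})\in\mathcal X_k$ and $\delta_n$, apply Proposition \ref{step} to this point with $(i_n,j_n,\delta_n,\kappa_n)$, where $\kappa_n$ is specified below. We obtain $(\lambda^n,f^n)$, sets $C^n_a$, a length $w_n<\kappa_n$ and a neighborhood $U_n$. Put
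\[
P_n=\Big(\prod_{a\ne i_n}\ \prod_{b\ne a}E_{ab}(\delta_n)\Big)\Big(\prod_{b\notin S_n\cup\{i_n\}}E_{i_nb}(\delta_n)\Big),
\qquad \delta_{n+1}=w_n^{\gamma_n}.
\]
The order of the factors within each bracket is arbitrary. The first bracket fixes the $i_n$-th coordinate row vector. Hence
\begin{equation}\label{zero}
(P_n)_{i_nb}=0\quad\text{for } b\in S_n .
\end{equation}

Let $N_n$ be the number of intervals making up $C^n_1,\dots,C^n_k$. We choose the $\kappa_n$ so that
\begin{equation}\label{kappa}
\kappa_n\le\delta_n^{2n},\qquad \kappa_{n+1}\le\delta_{n+1}w_n,\qquad \kappa_{n+1}N_n\le1/n,
\end{equation}
and so that $U_n$ contains the ball of radius $2\kappa_{n+1}$ about $\lambda^n$. Then $\delta_{n+1}\le\kappa_n^{1/n}\le\delta_n^2$ and $\kappa_{n+1}\le\kappa_n/2$. We take $\delta_1$ so small that $\prod_n(1-\delta_n)^{k^2}\ge1/2$ and all the integrals $\int f^n_a$ and $\int(f^nP_n)_a$ stay bounded away from $0$.

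\vspace{2mm}
\noindent\emph{Step 2: The ergodic measures.} Let $M_n=P_nE_{i_{n+1}j_{n+1}}(\delta_{n+1})$ and $Q_n=M_nM_{n+1}\cdots$. The product converges, and $Q_n$ tends to the identity. Since $\|f^{n+1}-f^nM_n\|\le\kappa_{n+1}$, the points $(\lambda^n,f^n)$ converge to some $(\lambda,f)\in\mathcal X_k$, and $\|f-f^nQ_n\|\le2\kappa_{n+1}$. Write $T=T_\lambda$ and $\mu_b=f_b\,dx$. (Normalizing these measures does not affect any dimension.) For every interval $J$,
\begin{equation}\label{approx}
\Big|\mu_b(J)-\sum_a(Q_n)_{ab}\,|J\cap C^n_a|\Big|\le2\kappa_{n+1}.
\end{equation}

Let $K=2k^2$. The off-diagonal entries of $Q_n$ are at most $K\delta_n$, and
\begin{align}
(Q_n)_{ab}&\ge\delta_n/2 &&\text{unless $a=i_n$ and $b\in S_n$,}\label{large}\\
\delta_{n+1}/2\le(Q_n)_{i_nb}&\le K\delta_{n+1} &&\text{for } b\in S_n.\label{small}
\end{align}
For $a\neq b$, the lower bounds come from one factor $E_{ab}$ and the diagonal entries of all the other factors. That factor is in $P_n$ for \eqref{large}. It is in $P_{n+1}$ for \eqref{small}, because $i_{n+1}\ne i_n$. The upper bound in \eqref{small} follows from \eqref{zero}.

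By \eqref{kappa} and \eqref{approx}, $\sum_a\mu_a(C^n_a)\to1$. So $\int\max_af_a=1$, and the $f_a$ are the indicator functions of disjoint sets $W_a$ of positive measure. Moreover
\begin{equation}\label{concentrate}
\mu_a([0,1)\setminus C^n_a)\to0 .
\end{equation}

The vector $\lambda$ lies in every $U_n$. By Proposition \ref{step}(c), $T$ satisfies Keane's condition. By the same statement, the length vector of every invariant probability measure lies in the convex hull of the normalized length vectors of $\mu_1,\dots,\mu_k$. Theorem \ref{classical} then shows that every invariant measure is a nonnegative combination of the $\mu_a$. As the $\mu_a$ are mutually singular, they are exactly the ergodic measures.

For the next two steps fix $(i,S)$, and put $\nu=\sum_{j\in S}\mu_j$.

\vspace{2mm}
\noindent\emph{Step 3: The upper bound.} Consider only those $n$ with $(i_n,S_n)=(i,S)$. Let $F$ be a good floor at stage $n$. By \eqref{kappa}, \eqref{approx} and \eqref{small},
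\[
\nu(F)\le k(K+2)\delta_{n+1}w_n=k(K+2)w_n^{1+\gamma_n}.
\]
There are at most $1/w_n$ good floors. So for $\beta>D(i,S)$,
\[
\sum_F\nu(F)^\beta\le \big(k(K+2)\big)^\beta\,w_n^{\beta(1+\gamma_n)-1}.
\]
Along these $n$ we have $1/(1+\gamma_n)\to D(i,S)$ and $w_n\le2^{-n}$, so the right side is summable. The set of points lying in a good floor for infinitely many of these $n$ therefore has $d_\nu$-dimension at most $\beta$. By \eqref{concentrate} and Proposition \ref{step}(b) it has full $\mu_i$ measure. Hence $D_T(i,S)\le D(i,S)$.

\vspace{2mm}
\noindent\emph{Step 4: The lower bound.} We may assume that $D(i,S)>0$. Put $\gamma=1/D(i,S)-1$. We claim that for almost every $x\in W_i$,
\begin{equation}\label{holder}
\nu([x,x+r))\ge r^{1+\gamma+o(1)}\quad\text{as } r\to0 .
\end{equation}

Let $Z_n$ be the part of $C^n_{i_n}$ not covered by good floors. Since $\sum|Z_n|<\infty$, almost every $x\in W_i$ is a Lebesgue density point of $W_i\setminus\bigcup_{n\ge n_0}Z_n$ for some $n_0$. Fix such an $x$, let $r$ be small, and put $J=[x,x+r)$. Choose $n$ with $\kappa_{n+1}^{1/2}\le r<\kappa_n^{1/2}$, so that $n\to\infty$ as $r\to0$. By \eqref{kappa},
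\[
\delta_n\ge r^{1/n},\qquad 2\kappa_{n+1}\le2\delta_{n+1}^2r\le2\delta_n^4r .
\]
The second estimate bounds the error in \eqref{approx}. By the choice of $x$ we have $\mu_i(J)\ge9r/10$ and $|J\cap Z_n|\le r/10$. So \eqref{approx} gives $|J\cap C^n_i|\ge r/2$. There are three cases.

\emph{Case 1: $i\ne i_n$ or $S\not\subset S_n$.} Then \eqref{large} applies to $(Q_n)_{ij}$ for some $j\in S$, and
\[
\nu(J)\ge\delta_nr/8\ge r^{1+1/n}/8 .
\]

\emph{Case 2: $i=i_n$, $S\subset S_n$ and $r\le24w_n$.} The monotonicity of $D$ gives $\gamma_n\le\gamma+1/n$. By \eqref{small},
\[
\nu(J)\ge\delta_{n+1}r/8=w_n^{\gamma_n}r/8\ge(r/24)^{\gamma+1/n}\,r/8 .
\]

\emph{Case 3: $i=i_n$, $S\subset S_n$ and $r>24w_n$.} Good floors cover a part of $J$ of measure at least $2r/5$. Those that lie in $J$ together with the interval following them cover at least $2r/5-3w_n\ge r/4$. Hence $|J\cap C^n_{j_n}|\ge\delta_nr/4$. Since $j_n\ne i_n$, \eqref{large} gives $(Q_n)_{j_nj}\ge\delta_n/2$ for every $j\in S$. So
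\[
\nu(J)\ge\delta_n^2r/16\ge r^{1+2/n}/16 .
\]

This proves \eqref{holder}. Now let $G$ have full $\mu_i$ measure and let $\eta>0$. By \eqref{holder}, $G$ has a subset $G'$ of positive outer Lebesgue measure on which $d_\nu(x,y)\ge|x-y|^{1+\gamma+\eta}$. The Euclidean dimension of $G'$ is $1$, so its $d_\nu$-dimension is at least $1/(1+\gamma+\eta)$. Hence $D_T(i,S)\ge D(i,S)$.

\vspace{2mm}
\noindent\emph{Step 5: Other permutations, and density.} Let $\pi$ be any irreducible permutation of genus $g$, and let $V\subset\Delta$ be open and nonempty. By [M], [V2], $V$ contains a uniquely ergodic IET satisfying Keane's condition. By Theorem \ref{classical}, for large $n$ all probability vectors in its cone $\Theta_n\mathbb R^d_{\ge0}$ lie in $V$. By Theorem \ref{fick}, we can continue its first $n$ steps to a path ending at a piecewise order reversing permutation $\pi^*$. Let $\Theta$ be the matrix of this path, and let $T_{\pi^*,\lambda^*}$ be the example from Steps 1 to 4.

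The normalization $\lambda$ of $\Theta\lambda^*$ lies in $V$. The IET $T_{\pi,\lambda}$ satisfies Keane's condition, and its first return map to a subinterval is a rescaled copy of $T_{\pi^*,\lambda^*}$. Restriction to this subinterval identifies the invariant measures of the two maps. The finitely many levels of the Rokhlin towers cover $[0,1)$, and each is carried to its base by a map that preserves every invariant measure and is an isometry for every $d_\nu$. So the two maps have the same number of ergodic measures and the same dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{residual}]
Let $\pi$ reverse the order of $2g$ letters. It is piecewise order reversing, of genus $g$. Choose decreasing open dense sets $O_n\subset[0,1]$ whose intersection lies in $R$. We work in the open dense part of $\mathcal X$ where all $\int f_a>0$, and write
\[
\Phi_f(x)=\int_0^xf_1\Big/\int_0^1f_1 .
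\]
For $2\le i\le g$ and $n\ge1$, let $V_{i,n}$ be the set of $(\lambda,f)$ for which there is a finite union $Y$ of closed intervals with
\[
\Phi_f(Y)\subset O_n\quad\text{and}\quad\int_Yf_i>\Big(1-\frac1n\Big)\int_0^1f_i .
\]
This set is open. We show that it is dense.

Choose $j\notin\{1,i\}$. By Lemma \ref{transfer} with $\epsilon$ small, any given point can be approximated by a point $(\lambda,f)\in\mathcal P$ in which good floors cover nearly all of $C_i$. We can also make $w(N+1)$ as small as we like, where $w$ is the width of $C_i$ and $N$ is the number of floors of $C_1$. Put $f^\theta=fE_{j1}(\theta)$, so that $(\lambda,f^\theta)\in\mathcal X$. On the closure of a floor of $C_i$ with left endpoint $x$, the function $\Phi_{f^\theta}$ has the constant value
\[
\frac{|C_1\cap[0,x)|+\theta\,|C_j\cap[0,x)|}{|C_1|+\theta\,|C_j|}.
\]
This is a strictly monotone continuous function of $\theta$, unless
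\[
\frac{|C_1\cap[0,x)|}{|C_1|}=\frac{|C_j\cap[0,x)|}{|C_j|}.
\]
Within one component of the complement of $C_1$ the left side is constant, while the right side takes different values at different good floors. So equality holds for at most $N+1$ good floors. Let $Y$ be the closure of the union of the other good floors. It covers nearly all of $C_i$, and $\Phi_{f^\theta}(Y)\subset O_n$ for an open dense set of $\theta\in(0,1)$. Taking such a $\theta$ close to $0$ proves that $V_{i,n}$ is dense.

By Baire's theorem, some point $(\lambda,f)$ lies in all the $V_{i,n}$ and in the residual set of Lemma \ref{generic}. Conjugate $T_\lambda$ by $\Phi_f$. The result is a minimal IET with exactly $g$ ergodic probability measures, the first of which is Lebesgue measure. Each of the others gives $O_n$ measure at least $1-1/n$ for every $n$. Since the $O_n$ decrease, it gives each $O_n$ measure $1$, and hence gives $R$ measure $1$.
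\end{proof}

\begin{rem}
The last proof uses a third cylinder $C_j$ to shift the images of the floors of $C_i$. This is the reason for the hypothesis $g\ge3$ in Theorem \ref{residual}, and the argument does not decide whether four intervals suffice there. Theorem \ref{main} has no such restriction.
\end{rem}

\section{References}

\noindent [BLMR] Brock, J., Leininger, C., Modami, B., Rafi, K.: Limit sets of Teichm\"uller geodesics with minimal nonuniquely ergodic vertical foliation, II. J. Reine Angew. Math. 758 (2020) 1--66.

\noindent [C1] Chaika, J.: Hausdorff dimension for ergodic measures of interval exchange transformations. J. Mod. Dyn. 2 (2008). arXiv:0807.2231.

\noindent [C2] Chaika, J.: On the Hausdorff dimensions of a singular ergodic measure for some minimal interval exchange transformations. arXiv:1105.3633.

\noindent [F1] Fickenscher, J.: Self-inverses, Lagrangian permutations and minimal interval exchange transformations with many ergodic measures. arXiv:1202.4035.

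\noindent [F2] Fickenscher, J.: A combinatorial proof of the Kontsevich--Zorich--Boissy classification of Rauzy classes. Discrete Contin. Dyn. Syst. 36 (2016). arXiv:1212.6742.

\noindent [Fo] Forni, G.: Deviation of ergodic averages for area-preserving flows on surfaces of higher genus. Ann. of Math. (2) 155 (2002) 1--103.

\noindent [Ka] Katok, A.: Invariant measures of flows on oriented surfaces. Sov. Math. Dokl. 14 (1973) 1104--1108.

\noindent [KS] Katok, A., Stepin, A.: Approximations in ergodic theory. Russian Math. Surveys 22 (1967) 77--102.

\noindent [K1] Keane, M.: Interval exchange transformations. Math. Z. 141 (1975) 25--31.

\noindent [K2] Keane, M.: Non-ergodic interval exchange transformations. Israel J. Math. 26 (1977) 188--196.

\noindent [KN] Keynes, H. B., Newton, D.: A ``minimal'', non-uniquely ergodic interval exchange transformation. Math. Z. 148 (1976) 101--105.

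\noindent [M] Masur, H.: Interval exchange transformations and measured foliations. Ann. of Math. (2) 115 (1982) 169--200.

\noindent [R] Rauzy, G.: \'Echanges d'intervalles et transformations induites. Acta Arith. 34 (1979) 315--328.

\noindent [S] Sataev, E. A.: On the number of invariant measures for flows on orientable surfaces. Math. USSR Izv. 9 (1975) 813--830.

\noindent [V1] Veech, W.: Interval exchange transformations. J. Analyse Math. 33 (1978) 222--272.

\noindent [V2] Veech, W.: Gauss measures for transformations on the space of interval exchange maps. Ann. of Math. (2) 115 (1982) 201--242.

\noindent [Y] Yoccoz, J.-C.: Interval exchange maps and translation surfaces. Clay Math. Proc. 10 (2010) 1--69.

\end{document}
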